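\documentclass[12pt,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\allowdisplaybreaks
\begin{document}

\title{An Exact Coupling Scheme and a Sharp Mass--Width Inequality
for Singly Heavy Baryons with Spin-1 Diquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spectra that two-body spin forces, acting within one orbital
multiplet, can give to the five $P$-wave states of a heavy quark and a spin-1
diquark. For arbitrary couplings and any energy-independent decay matrix, five
masses and widths are attainable if and only if they satisfy one parameter-free
inequality. For the usual diquark Hamiltonian we obtain every set of couplings
in closed form from the masses, and an exact quadratic mass sum rule for each
$L\geq2$. If $\Omega_c(3000)$, $\Omega_c(3050)$, $\Omega_c(3065)$ and
$\Omega_c(3090)$ have $J=1/2,3/2,3/2,5/2$, the inequality excludes a second
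$1/2^-$ state of negligible width between 2935 and 3018 MeV. A partner between
the $\Xi_c^+K^-$ threshold and 3000 MeV would need a width of about 200 MeV or
more. With the same spin ordering and small widths, the diquark Hamiltonian
places the missing states at 3026--3051 MeV for $\Omega_c$ and at
6319--6334 MeV for $\Omega_b$.

PACS numbers: 12.39.Jh, 12.40.Yx, 14.20.Lq, 14.20.Mr
\end{abstract}
\maketitle

\section{Introduction}

LHCb has reported five narrow $\Omega_c$ peaks in $\Xi_c^+K^-$
\cite{LHCb17,LHCb23} and four narrow $\Omega_b$ peaks in $\Xi_b^0K^-$
\cite{LHCb20}, listed in Table~\ref{data}. Their spins are not established.
An angular analysis of $\Omega_b^-\to\Xi_c^+K^-\pi^-$ rejects the ordering
$1/2,1/2,3/2,3/2$ of the first four $\Omega_c$ peaks at $3.5\sigma$ and suggests
$1/2,3/2,3/2,5/2$ instead \cite{LHCb21}. The latter ordering leaves one
$P$-wave state of spin $1/2$ unseen. The same analysis finds an unexplained
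enhancement at the $\Xi_c^+K^-$ threshold, with a significance of $4.3\sigma$.

\begin{table}[htb]
\caption{Masses and widths in MeV \cite{LHCb23,LHCb20}. The last mass error is
common to each family. The limits are at 90\% C.L. The two lowest $\Omega_b$
peaks have global significance below $3\sigma$.\label{data}}
\[\begin{array}{ccc}\hline\hline
\text{State}&\text{Mass}&\text{Width}\\ \hline
\Omega_c(3000)&3000.44\pm0.07^{+0.07}_{-0.13}\pm0.23&3.83\pm0.23^{+1.59}_{-0.29}\\
\Omega_c(3050)&3050.18\pm0.04^{+0.06}_{-0.07}\pm0.23&0.67\pm0.17^{+0.64}_{-0.72}\\
\Omega_c(3065)&3065.63\pm0.06^{+0.06}_{-0.06}\pm0.23&3.79\pm0.20^{+0.38}_{-0.47}\\
\Omega_c(3090)&3090.16\pm0.11^{+0.06}_{-0.10}\pm0.23&8.48\pm0.44^{+0.61}_{-1.62}\\
\Omega_c(3119)&3118.98\pm0.12^{+0.09}_{-0.23}\pm0.23&0.60\pm0.63^{+0.90}_{-1.05}\\
\Omega_b(6316)&6315.64\pm0.31\pm0.07\pm0.50&<2.8\\
\Omega_b(6330)&6330.30\pm0.28\pm0.07\pm0.50&<3.1\\
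\Omega_b(6340)&6339.71\pm0.26\pm0.05\pm0.50&<1.5\\
\Omega_b(6350)&6349.88\pm0.35\pm0.05\pm0.50&<2.8\\ \hline\hline
\end{array}\]
\end{table}

These data pose two questions: (i) which sets of peaks can form one $P$-wave
multiplet, and (ii) where can an unseen member lie? Both have been studied
with a diquark Hamiltonian containing four spin couplings
\cite{EFG,KR17,KR20,JPP}. Karliner and Rosner \cite{KR17,KR20} determined the
couplings numerically and scanned the mass of an unseen $5/2^-$ $\Omega_b$.
Jia, Pan and Pang \cite{JPP} introduced the $Jls$ mixing scheme, which treats
three couplings exactly and the contact term to first order, and predicted
6352 MeV for that state. The Hamiltonian has since been applied to $D$ and $F$
waves \cite{Pan}. Three-quark calculations \cite{Yoshida,Li26} also include
forces inside the diquark. Recent QCD sum rules support the ordering
$1/2,3/2,3/2,5/2$ with a very broad fifth state \cite{Luo26}, while
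coupled-channel models move that state below threshold \cite{Luo21,Zhang26}.
Each of these answers rests on a particular interaction or a numerical fit.

The purpose of this work is to answer both questions for all two-body spin
forces at once. The main result is the necessary and sufficient condition
(\ref{main}) on the five masses and widths. We also solve the inverse problem
of the diquark Hamiltonian exactly for every $L\geq1$. To our knowledge these
results are new. The numerical ranges of Ref.~\cite{KR20} follow as a special
case and serve as a check.

The coupling scheme and the inequality are presented in Sect.~II. Section~III
gives the couplings in terms of the masses and examines all assignments of the
five $\Omega_c$ peaks. The unseen $\Omega_c$ and $\Omega_b$ states are treated
in Sects.~IV and V, and higher waves in Sect.~VI. Section~VII contains the
conclusions. Derivations are collected in the appendices.

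\section{Spin Structure of the $Q(qq)$ Systems}

Consider a heavy quark with spin $\mathbf S_Q$ and a spin-1 diquark with spin
$\mathbf S_d$, in a state of orbital angular momentum $L\geq1$. The diquark
Hamiltonian of Refs.~\cite{KR17,KR20,JPP} is
\begin{equation}
H_d=\bar M+a_1\mathbf L\cdot\mathbf S_d+a_2\mathbf L\cdot\mathbf S_Q
+bS_{12}+c\,\mathbf S_d\cdot\mathbf S_Q ,\label{Hd}
\end{equation}
with $S_{12}=3(\mathbf S_d\cdot\hat{\mathbf r})(\mathbf S_Q\cdot\hat{\mathbf r})
-\mathbf S_d\cdot\mathbf S_Q$.

One usually forms $\mathbf j=\mathbf L+\mathbf S_d$ or
$\mathbf S_d+\mathbf S_Q$ first. We use the third possibility,
\[
\mathbf k=\mathbf L+\mathbf S_Q,\qquad \mathbf J=\mathbf k+\mathbf S_d .
\]
This is the coupling of atomic hyperfine structure \cite{LL}, with the diquark
in the role of the nucleus. Here $k$ need not be even approximately conserved.
In the basis $(k=L+\frac12,\ k=L-\frac12)$, and with $N=2L+1$, the exact blocks
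of $H_d$ at fixed $J$ are (Appendix A)
\begin{align}
H_{L+3/2}&=\epsilon_++(L+\tfrac12)\lambda_+,\notag\\
H_{L+1/2}&=\begin{pmatrix}\epsilon_+-\lambda_+&g_+\kappa\\
g_+\kappa&\epsilon_-+(L-\frac12)\lambda_-\end{pmatrix},
& g_+&=\frac{\sqrt{L(2L+3)}}{N},\notag\\
H_{L-1/2}&=\begin{pmatrix}\epsilon_+-(L+\frac32)\lambda_+&g_-\kappa\\
g_-\kappa&\epsilon_--\lambda_-\end{pmatrix},
& g_-&=\frac{\sqrt{(L+1)(2L-1)}}{N},\notag\\
H_{L-3/2}&=\epsilon_--(L+\tfrac12)\lambda_-\qquad(L\geq2),\label{blocks}
\end{align}
where
\begin{gather}
\epsilon_+=\bar M+\frac L2a_2,\qquad \epsilon_-=\bar M-\frac{L+1}2a_2,\qquad
\kappa=a_1-c-\frac b2,\notag\\
N\lambda_+=2La_1+c-\frac{2L\,b}{2L+3},\qquad
N\lambda_-=2(L+1)a_1-c+\frac{2(L+1)b}{2L-1}.\label{par}
\end{gather}
This change of parameters is invertible:
\begin{gather}
b=\frac{N^2-4}{3N^2}\,[N(\lambda_--\lambda_+)-2\kappa],\qquad
a_1=\frac{\lambda_++\lambda_-}2-\frac{3b}{N^2-4},\notag\\
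c=a_1-\frac b2-\kappa,\qquad a_2=\frac{2(\epsilon_+-\epsilon_-)}N,\qquad
\bar M=\epsilon_+-\frac L2a_2.\label{inv}
\end{gather}
The advantage of this basis is that all mixing is carried by $\kappa$, which
does not appear on the diagonal. In particular, $\kappa\to-\kappa$ leaves all
masses, and also $a_2$, unchanged. This explains the two branches with a common
$a_2$ found numerically for $L=1$ in Ref.~\cite{KR20}.

The Hamiltonian (\ref{Hd}) has no term of rank two in $\mathbf S_d$. The tensor
force between the light quarks can generate such a term, and it need not vanish
as $m_Q\to\infty$. For $P$ waves we therefore assume only the following.

(i) The five states share one orbital multiplet with $L=1$ and have light spin
$S_d=1$. The spin-dependent forces are projected onto this space and
diagonalized there exactly.

(ii) Each term of the force is invariant under rotations and time reversal and
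contains the spins of at most two quarks. Its dependence on positions and
momenta is arbitrary.

(iii) The poles $M_i-i\Gamma_i/2$ are the eigenvalues of $H-i\hat\Gamma/2$.
Here $H$ is the projected Hamiltonian, and $\hat\Gamma$ is any positive
semidefinite, rotationally invariant, energy-independent decay matrix.

Appendix B shows that (i) and (ii) are equivalent to
\begin{equation}
H=H_d+qP_0 ,\label{H6}
\end{equation}
with six real parameters, where $P_0$ projects onto $j=0$. Constant mass shifts
from hadron loops also have this form if they respect heavy-quark spin symmetry.

Label the $J=1/2$ states by $1,2$, the $J=3/2$ states by $3,4$, and the $J=5/2$
state by $5$. Let $A$ and $B$ be the $J=1/2$ and $J=3/2$ blocks of $H$ in the
$k$ basis. The seven real entries of $A$, $B$ and $M_5$ obey exactly one
relation,
\begin{equation}
5(A_{11}+\sqrt2A_{12})+3M_5=8B_{11}+2\sqrt5B_{12}.\label{lin}
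\end{equation}
To turn it into a statement about observables, define
\[
D_{1/2}=\sqrt{(M_2-M_1)^2+\Gamma_1\Gamma_2},\qquad
D_{3/2}=\sqrt{(M_4-M_3)^2+\Gamma_3\Gamma_4}.
\]
Our main result, proved in Appendix B, is that \emph{five poles with
$\Gamma_i\geq0$ can be obtained under} (i)--(iii) \emph{if and only if}
\begin{equation}
\boxed{\;\bigl|8(M_3+M_4)-5(M_1+M_2)-6M_5\bigr|
\leq5\sqrt3\,D_{1/2}+2\sqrt{21}\,D_{3/2}.\;}\label{main}
\end{equation}
No sign or hierarchy of the couplings is assumed, and no expansion in $1/m_Q$
is made. The result applies equally to $\Omega_Q$, $\Xi_Q'$ and $\Sigma_Q$.

Corrections to (i) and (ii) can be bounded. If $H$ contains a further term,
invariant under rotations and time reversal and of operator norm at most
$\eta$, then (\ref{main}) holds with $41.7\,\eta$ added to its right side.

In the applications we identify the measured Breit--Wigner parameters with
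pole parameters and use the central values of Table~\ref{data}.

\section{Spin Couplings and Assignments of the Five $\Omega_c$ Peaks}

In this section we set $q=0$ and neglect the widths in the mass matrix, as in
Refs.~\cite{KR17,KR20,JPP}. Take $M_1\leq M_2$ and $M_3\leq M_4$, and put
\begin{equation}
u_-=\frac{8M_3-3M_5}5,\qquad u_+=\frac{8M_4-3M_5}5 .\label{u}
\end{equation}
The inverse problem reduces to a single quadratic equation for $e=A_{11}$
(Appendix C),
\begin{equation}
32(e-M_1)(M_2-e)=5(e-u_-)(u_+-e)\ \geq0 .\label{quad}
\end{equation}
Every set of couplings that reproduces the five masses follows from a root of
(\ref{quad}) through Eq.~(\ref{inv}) and
\begin{gather}
\lambda_+=\frac{M_5-e}4,\qquad \epsilon_+=M_5-\frac32\lambda_+,\qquad
\kappa=\pm3\sqrt{\frac{(e-M_1)(M_2-e)}2},\notag\\
\epsilon_--\lambda_-=M_1+M_2-e,\qquad
\epsilon_-+\frac{\lambda_-}2=M_3+M_4-\frac{5e+3M_5}8 .\label{sol}
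\end{gather}

The number of solutions depends on the intervals $I=[M_1,M_2]$ and
$U=[u_-,u_+]$. A common endpoint is always a root, with $\kappa=0$. If the four
endpoints are distinct, there are three cases.

(a) If the intervals are disjoint, or $U\subset I$, there is no solution.

(b) If they overlap and neither contains the other, there are exactly two sets
of couplings.

(c) If $I\subset U$, solutions exist if and only if
\begin{equation}
\sqrt{(M_1-u_-)(u_+-M_2)}+\sqrt{(M_2-u_-)(u_+-M_1)}
\leq\sqrt{32/5}\,(M_2-M_1).\label{nest}
\end{equation}
There are four sets if the inequality is strict, and two at equality.

The five $\Omega_c$ peaks admit $5!/(2!\,2!)=30$ distinct spin assignments, and
Table~\ref{assign} settles all of them. Twelve belong to case (b) and fourteen
to case (a). The remaining four belong to case (c) and violate (\ref{nest}) by
a factor of at least 1.8. Thus exactly 24 sets of couplings reproduce the five
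masses.

\begin{table}[htb]
\caption{Endpoints $(8M-3M_5)/5-3000$ MeV for each choice of the $J=5/2$ peak
(row) and a $J=3/2$ peak of mass $M$ (column). The last column lists the
$J=3/2$ pairs for which couplings exist. The bottom rows give the
$\Xi_c^+K^-$ momentum and the reduced width. All entries are in MeV.
\label{assign}}
\[\begin{array}{c|rrrrr|l}\hline\hline
J=5/2&3000&3050&3065&3090&3119&\text{Allowed }J=3/2\text{ pairs}\\ \hline
3000&&80.0&104.7&144.0&190.1&(3050,3065),\ (3050,3090),\\
&&&&&&(3050,3119),\ (3065,3090)\\
3050&-29.4&&74.9&114.1&160.3&(3000,3090),\ (3065,3119)\\
3065&-38.7&40.9&&104.9&151.0&(3000,3090),\ (3050,3119)\\
3090&-53.4&26.2&50.9&&136.3&(3000,3065),\ (3050,3119)\\
3119&-70.7&8.9&33.6&72.9&&(3050,3090),\ (3065,3090)\\ \hline
p&181.7&278.5&303.2&339.6&378.9&\\
\gamma&87&1.8&6.7&8.5&0.35&\\ \hline\hline
\end{array}\]
\end{table}

The widths offer an independent but approximate test. At leading order in the
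heavy-quark expansion, the $D$-wave decay to $\Xi_c\bar K$ proceeds only from
$j=2$, with the same strength for $J=3/2$ and $5/2$ \cite{IW,CC}. Suppose that
this channel saturates the widths and scales as $p^5$, and define
$\gamma_i=\Gamma_i\,(339.6\text{ MeV}/p_i)^5$. Since the $j=2$ probabilities of
states 3 and 4 add to one,
\begin{equation}
\gamma_3+\gamma_4=\gamma_5 .\label{gam}
\end{equation}
All twelve allowed assignments miss (\ref{gam}) by a factor of at least three.
For the one favored in Refs.~\cite{KR17,JPP}, the two sides are 15.2 and
0.35 MeV. For three of the twelve the discrepancy is only $2$--$2.5\sigma$, so
this test disfavors the five-peak reading of $H_d$ without excluding it.

In contrast, $J=3/2,3/2,5/2$ for the peaks at 3050, 3065 and 3090 MeV gives
8.5 MeV on both sides, with errors of about 2 MeV. This supports the ordering
of Refs.~\cite{LHCb21,Luo26}, which we now adopt. The pair $(3065,3119)$ with
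$J=5/2$ at 3090 MeV also passes (\ref{gam}) and misses case (b) by only
0.7 MeV. It assigns $J=1/2$ to $\Omega_c(3050)$, which is disfavored at
$2.2\sigma$ \cite{LHCb21}.

\section{The Unseen $1/2^-$ State of the $c(ss)$ System}

Let states $1,3,4,5$ be the first four $\Omega_c$ peaks. The unseen state 2 may
lie above or below state 1. Define
\begin{equation}
y=M_2-M_1,\qquad
\tau=\frac{4(M_3+M_4)-3M_5-\sqrt{21}\,D_{3/2}}5-M_1 .\label{tau}
\end{equation}
The data give $D_{3/2}=15.53$ MeV and $\tau=23.88$ MeV. For $\tau>0$, one of
the two inequalities contained in (\ref{main}) holds automatically, and the
other reads $2\tau-y\leq\sqrt3D_{1/2}$. It is equivalent to
\begin{equation}
\Gamma_1\Gamma_2\geq2\tau^2-\frac23(y+\tau)^2 .\label{parab}
\end{equation}
For $y<2\tau$ this follows by squaring, and for $y\geq2\tau$ both forms hold
trivially.

Equation (\ref{parab}) is the exact allowed region in the mass--width plane of
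the unseen state. Its right side is positive for
$-(\sqrt3+1)\tau<y<(\sqrt3-1)\tau$. A partner of negligible width must
therefore satisfy
\begin{equation}
M_2\leq2935.2\text{ MeV}\qquad\text{or}\qquad M_2\geq3017.9\text{ MeV}.
\label{gap}
\end{equation}
The experimental errors of these edges are at most about 1 MeV. The threshold
is at 2961.4 MeV, so a subthreshold partner must be bound by at least 26 MeV.

Between threshold and $M_1$ one has $|y+\tau|\leq\tau$, and hence
\begin{equation}
\Gamma_2\geq\frac{4\tau^2}{3\Gamma_1}\simeq198\text{ MeV}.\label{broad}
\end{equation}
Raising $\Gamma_1$ by its full upper error lowers this to about 140 MeV. Under
(i)--(iii), a threshold structure a few tens of MeV wide thus cannot complete
the multiplet, whatever the couplings and decay amplitudes. This conclusion is
specific to the adopted spins. It does not apply to the near-threshold state
proposed in Ref.~\cite{FG}, where the narrow peaks are assigned differently.

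For the diquark Hamiltonian with small widths the prediction is two-sided.
Since $M_1<u_-$, Eq.~(\ref{quad}) gives
\begin{equation}
M_2=e+\frac5{32}\,\frac{(e-u_-)(u_+-e)}{e-M_1},\qquad u_-\leq e\leq u_+ .
\label{M2}
\end{equation}
The derivative with respect to $e$ is
$\frac{27}{32}+\frac5{32}(u_--M_1)(u_+-M_1)/(e-M_1)^2>0$. Therefore $M_2$
covers exactly the interval $U$:
\begin{equation}
3026.2\text{ MeV}\leq M_2\leq3050.9\text{ MeV}\qquad(q=0).\label{winc}
\end{equation}
For example, the midpoint $e=3038.55$ MeV with $\kappa>0$ gives
$M_2=3039.2$ MeV and $\{a_1,a_2,b,c\}=\{19.4,21.2,10.0,4.0\}$ MeV.

Throughout (\ref{winc}), the $j=0$ probability $w$ of $\Omega_c(3000)$ lies
between 0.21 and 0.47 (Appendix C). If the $S$-wave decay proceeds only from
$j=0$ and scales as $p$, then to first order in the widths
$\Gamma_2=\Gamma_1(p_2/p_1)(1-w)/w\lesssim22$ MeV. No additional resonance of
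this kind is reported in Ref.~\cite{LHCb23}. A dedicated limit in the interval
(\ref{winc}) would test this description directly.

Near an $S$-wave threshold, assumption (iii) may fail, and one can ask how
large the failure must be. Replace the effective $J=1/2$ block by
$A+\Sigma(E)P_0$, where the complex self-energy $\Sigma$ is arbitrary and
supplies both widths. For two distinct poles $z_{1,2}$, on any sheets, define
\begin{equation}
Z=\left[1-\frac{\Sigma(z_2)-\Sigma(z_1)}{z_2-z_1}\right]^{-1},\label{Z}
\end{equation}
assumed finite. A constant self-energy has $Z=1$. Appendix D proves that
\begin{equation}
\operatorname{Re}Z\leq
\frac{2(y^2+\Gamma_1\Gamma_2)}{4\tau(\tau-y)-\Gamma_1\Gamma_2}\label{Zb}
\end{equation}
whenever the denominator is positive. A partner between threshold and $M_1$
with $\Gamma_2\leq20$ MeV requires $\operatorname{Re}Z\leq0.54$. Although $Z$
is not a probability here, this shows that the continuum would have to
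renormalize the $j=0$ state strongly, as it does in the models of
Refs.~\cite{Luo21,Zhang26}.

\section{The Unseen State of the $b(ss)$ System}

We neglect the widths in this section. First take $J=1/2,1/2,3/2,3/2$ for the
four $\Omega_b$ peaks, as in Refs.~\cite{KR20,JPP}, and $q=0$. The lengths of
$U$ and $I$ are 16.3 and 14.7 MeV, so $U\subset I$ is impossible. By the
arithmetic--geometric mean inequality, the left side of (\ref{nest}) is at most
$u_+-u_-=16.3$ MeV, while the right side is 37.1 MeV. Couplings therefore exist
exactly when the two intervals meet, that is, when
\begin{equation}
\frac{8M_3-5M_2}3\leq M_5\leq\frac{8M_4-5M_1}3 .\label{win5}
\end{equation}
This range is 6355.4--6406.9 MeV, with four solutions between 6379.8 and
6382.5 MeV. All four numbers agree to 0.1 MeV with the scan of
Ref.~\cite{KR20}.

The lower edge has an error of 0.9 MeV, apart from the common mass shift. The
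prediction of 6352 MeV in Ref.~\cite{JPP} lies below it; that fit displaces
$M_2$ and $M_3$ from the data by almost 2 MeV each. With $q$ free,
Eq.~(\ref{main}) gives
\begin{equation}
6344.5\text{ MeV}\leq M_5\leq6417.9\text{ MeV}.
\end{equation}
Under (i)--(iii), a $5/2^-$ state hidden in the 6350 MeV peak would therefore
signal $q\neq0$.

Next take $J=1/2,3/2,3/2,5/2$, in parallel with charm. Again $M_1<u_-$, and
Eq.~(\ref{M2}) gives
\begin{equation}
6318.6\text{ MeV}\leq M_2\leq6333.6\text{ MeV}\qquad(q=0).\label{winb}
\end{equation}
The value 6315.2 MeV obtained for this ordering from linearized $jj$ coupling
\cite{KR20} lies outside the exact range. With $q$ free one finds only
$\tau=1.8$ MeV, so the excluded interval, 6310.7--6317.0 MeV, is too small to
be a robust test.

\section{Mass Sum Rule for $D$ and Higher Waves}

For $L\geq2$, the Hamiltonian $H_d$ has six levels and five parameters, so the
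masses obey an equation. We again neglect widths. Let $M_>$ and $M_<$ be the
masses with $J=L+\frac32$ and $J=L-\frac32$. Let $M_\pm$ and $M_\pm'$ be the
two masses with $J=L\pm\frac12$, and set
\[
s_\pm=M_\pm+M_\pm'-M_>-M_<,\qquad d_\pm=M_\pm'-M_\pm .
\]
The traces in Eq.~(\ref{blocks}) give
$s_+=-(L+\frac32)\lambda_++2L\lambda_-$ and
$s_-=-2(L+1)\lambda_++(L-\frac12)\lambda_-$. Their unique solution is
\begin{equation}
\lambda_+=\frac{2[(2L-1)s_+-4Ls_-]}{3N^2},\qquad
\lambda_-=\frac{2[4(L+1)s_+-(2L+3)s_-]}{3N^2}.\label{lam}
\end{equation}
The masses $M_>$ and $M_<$ then fix $\epsilon_\pm$, so every diagonal entry is
a known linear function of the masses. The differences of the diagonal entries
in the two blocks are
\begin{align*}
\delta_+&=M_>-M_<-(L+\tfrac32)\lambda_+-2L\lambda_-,\\
\delta_-&=M_>-M_<-2(L+1)\lambda_+-(L-\tfrac12)\lambda_- .
\end{align*}
The only remaining conditions are $d_\pm^2=\delta_\pm^2+4g_\pm^2\kappa^2$.
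Hence \emph{six masses form a spectrum of $H_d$ if and only if}
\begin{equation}
\frac{d_+^2-\delta_+^2}{L(2L+3)}=\frac{d_-^2-\delta_-^2}{(L+1)(2L-1)}\ \geq0 .
\label{sum}
\end{equation}
The common value is $4\kappa^2/N^2$. There are exactly two sets of couplings if
it is positive and one if it vanishes, given by Eq.~(\ref{inv}).

For $D$ waves the rule is $9(d_+^2-\delta_+^2)=14(d_-^2-\delta_-^2)\geq0$, with
\[
\delta_+=M_>-M_<-\frac{117s_+-112s_-}{75},\qquad
\delta_-=M_>-M_<-\frac{72s_+-117s_-}{75}.
\]
As a check, $H_d=\mathbf L\cdot\mathbf S_d$ has the levels $2,-1,-3$. They give
$(d_+,d_-)=(3,2)$ and $(\delta_+,\delta_-)=(-13/5,-8/5)$, and both sides equal
$504/25$.

\section{Conclusions and Discussions}

Coupling the heavy-quark spin to the orbit first isolates all mixing in the
diquark Hamiltonian in one parameter. The first-order treatment of the contact
term and the numerical searches of earlier work can then be replaced by closed
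formulas, which give all couplings from the masses for every $L\geq1$. For $P$
waves the method extends to all two-body spin forces and to finite widths, and
the single inequality (\ref{main}) describes the attainable spectra completely.

For the ordering $1/2,3/2,3/2,5/2$, the unseen $\Omega_c$ state must lie in the
region (\ref{parab}). Under assumptions (i)--(iii) this rules out a narrow
threshold structure as the fifth member. The diquark Hamiltonian with small
widths makes the sharper predictions (\ref{winc}) and (\ref{winb}).

These statements are exact for the stated classes of Hamiltonians, and are not
theorems of QCD. Mixing with other orbital multiplets, three-spin forces, and
hadron loops that break heavy-quark spin symmetry can violate (i) or (ii). Such
a correction, of norm $\eta$, lowers the effective $\tau$ by at most
$4.17\,\eta$. It shrinks the gap (\ref{gap}) in proportion, and can close it
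only if $\eta\geq5.7$ MeV. If the adopted spins are confirmed, a narrow $1/2^-$
state inside the gap would either lie outside the multiplet or set a lower
limit on these effects or on the energy dependence of the self-energy.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We derive Eqs.~(\ref{blocks}) and (\ref{par}). Write
$X=\mathbf L\cdot\mathbf S_d$, $Y=\mathbf L\cdot\mathbf S_Q$ and
$W=\mathbf S_d\cdot\mathbf S_Q$. At fixed $L$ one has \cite{LL}
\[
\hat r_i\hat r_j-\tfrac13\delta_{ij}\ \to\
-\frac{L_iL_j+L_jL_i-\frac23L(L+1)\delta_{ij}}{N^2-4},
\]
where $N^2-4=(2L-1)(2L+3)$. It follows that
\begin{equation}
S_{12}=-\frac3{N^2-4}\left[XY+YX-\tfrac23L(L+1)W\right].\label{S12}
\end{equation}

For $k=L\pm\frac12$, the operator $Y$ equals $Y_+=L/2$ or $Y_-=-(L+1)/2$.
Within each $k$, the projection theorem replaces $\mathbf S_Q$ by
$\pm\mathbf k/N$ and $\mathbf L$ by $(1\mp1/N)\mathbf k$. The diagonal parts of
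$(X,W,S_{12})$ are therefore $\mathbf k\cdot\mathbf S_d/N$ times
\[
\Bigl(2L,\ 1,\ -\frac{2L}{2L+3}\Bigr)\quad\text{and}\quad
\Bigl(2L+2,\ -1,\ \frac{2L+2}{2L-1}\Bigr),
\]
respectively. Since $\mathbf k\cdot\mathbf S_d=k,-1,-k-1$ for $J=k+1,k,k-1$,
this gives all diagonal entries.

Both $Y$ and $X+W=\mathbf k\cdot\mathbf S_d$ are diagonal. In a two-dimensional
block, choose phases so that the off-diagonal entry of $X$ is $g\geq0$. That of
$W$ is then $-g$, and that of $XY+YX$ is $(Y_++Y_-)g=-g/2$. By (\ref{S12}),
that of $S_{12}$ is also $-g/2$. The off-diagonal entry of $H_d$ is thus
$g(a_1-c-b/2)=g\kappa$.

In each such block $W$ has eigenvalues $1/2$ and $-1$, so
$g^2=\frac12+W_{11}W_{22}$. The pair $(NW_{11},NW_{22})$ equals
$(-1,\frac12-L)$ for $J=L+\frac12$ and $(-L-\frac32,1)$ for $J=L-\frac12$.
These values give $g_\pm$.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

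We first prove Eq.~(\ref{H6}). By (ii), a term containing $\mathbf S_Q$
contains at most one light-quark spin $\mathbf s_i$. It is at most linear in
$\mathbf s_i$, and projection onto the triplet replaces $\mathbf s_i$ by
$\mathbf S_d/2$. The projected term is thus $F+\mathbf G\cdot\mathbf S_d$,
where $F$ is a Hermitian scalar and $\mathbf G$ a Hermitian vector operator on
the space $k=\frac32\oplus\frac12$.

By the Wigner--Eckart theorem, $F$ has two real parameters, and $\mathbf G$ has
two real reduced matrix elements and one complex one. These operators therefore
span six real dimensions. The five operators in $H_d$ belong to this space, are
even under time reversal, and are independent by Eqs.~(\ref{blocks}) and
(\ref{inv}). The sixth direction is $i[X,Y]\neq0$, which is odd. Hence the term
has the form $H_d$.

A term without $\mathbf S_Q$ is a rotational scalar on $j=0\oplus1\oplus2$. It
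is a function of $j$, and so a combination of $1$, $X$ and $P_0$. Conversely,
each operator in (\ref{H6}) is allowed by (ii). This proves Eq.~(\ref{H6}).

For $J=1/2$, the operator $X$ equals $-2$ on $j=0$ and $-1$ on $j=1$.
Appendix A then gives
\begin{equation}
P_0=-1-X=\frac13\begin{pmatrix}2&-\sqrt2\\-\sqrt2&1\end{pmatrix},\qquad
|j{=}0\rangle=\frac{(\sqrt2,-1)}{\sqrt3},\quad
|j{=}1\rangle=\frac{(1,\sqrt2)}{\sqrt3}.\label{P0}
\end{equation}
The projector vanishes for $J>1/2$. Consequently
\begin{gather}
A_{11}=\epsilon_+-\tfrac52\lambda_++\tfrac23q,\quad
A_{12}=\tfrac{\sqrt2}3(\kappa-q),\quad
A_{22}=\epsilon_--\lambda_-+\tfrac13q,\notag\\
B_{11}=\epsilon_+-\lambda_+,\quad B_{12}=\tfrac{\sqrt5}3\kappa,\quad
B_{22}=\epsilon_-+\tfrac12\lambda_-,\quad
M_5=\epsilon_++\tfrac32\lambda_+ .\label{ent}
\end{gather}
Both sides of (\ref{lin}) equal $8(\epsilon_+-\lambda_+)+10\kappa/3$. The
entries (\ref{ent}) determine all six parameters, so they fill the whole
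six-dimensional hyperplane (\ref{lin}).

We next prove that (\ref{main}) is necessary. Write $z_i=M_i-i\Gamma_i/2$. The
real parts of the trace and determinant of $A-i\hat\Gamma_{1/2}/2$ give
\[
\operatorname{tr}A=M_1+M_2,\qquad
\det A-\tfrac14\det\hat\Gamma_{1/2}=M_1M_2-\tfrac14\Gamma_1\Gamma_2 .
\]
The eigenvalue splitting $d_A$ of $A$ therefore satisfies
\begin{equation}
d_A^2=(\operatorname{tr}A)^2-4\det A=D_{1/2}^2-\det\hat\Gamma_{1/2}
\leq D_{1/2}^2 .\label{dA}
\end{equation}
This is a form of the unitarity bound for two decaying levels, familiar from
neutral kaons \cite{LW}. In the same way $d_B\leq D_{3/2}$.

For some angle $\alpha$ we have $2A_{11}=\operatorname{tr}A+d_A\cos\alpha$ and
$2A_{12}=d_A\sin\alpha$. The same holds for $B$ with an angle $\beta$.
Equation (\ref{lin}) becomes
\begin{multline}
8(M_3+M_4)-5(M_1+M_2)-6M_5\\
=5d_A(\cos\alpha+\sqrt2\sin\alpha)-d_B(8\cos\beta+2\sqrt5\sin\beta).
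\label{ang}
\end{multline}
The two brackets on the right have amplitudes $\sqrt3$ and $2\sqrt{21}$.
Together with (\ref{dA}), this proves (\ref{main}).

For sufficiency, suppose that the poles satisfy (\ref{main}). If
$\Gamma_1+\Gamma_2>0$, set
\[
r=\frac{M_1\Gamma_2+M_2\Gamma_1}{\Gamma_1+\Gamma_2},\qquad
v^2=(r-M_1)(M_2-r)+\tfrac14\Gamma_1\Gamma_2\geq0 .
\]
Otherwise set $r=M_1$ and $v=0$. The matrices
\[
A=\begin{pmatrix}M_1+M_2-r&v\\v&r\end{pmatrix},\qquad
\hat\Gamma_{1/2}=\begin{pmatrix}\Gamma_1+\Gamma_2&0\\0&0\end{pmatrix}
\]
give the trace $z_1+z_2$ and the determinant $z_1z_2$, with $d_A=D_{1/2}$.
Rotating both by the same real orthogonal matrix preserves the poles and the
positivity of $\hat\Gamma_{1/2}$, and makes $\alpha$ arbitrary. Construct the
$J=3/2$ block independently in the same way, and take $M_5-i\Gamma_5/2$ for
$J=5/2$. By continuity, the right side of (\ref{ang}) takes every value allowed
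by (\ref{main}). Some choice of angles therefore satisfies (\ref{lin}), and the
resulting $H$ has the form (\ref{H6}).

Finally, consider an extra term of norm at most $\eta$. The right side of
(\ref{lin}) minus its left side is a sum of traces of the three blocks against
fixed matrices. These matrices have eigenvalues $-5(1\pm\sqrt3)/2$,
$4\pm\sqrt{21}$ and $-3$. The extra term violates (\ref{lin}) by at most $\eta$
times the sum of their moduli, which is $5\sqrt3+2\sqrt{21}+3<20.83$. Since
(\ref{ang}) is twice (\ref{lin}), the right side of (\ref{main}) increases by
less than $41.7\,\eta$.

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

For $q=0$, Eq.~(\ref{ent}) gives $8B_{11}=5e+3M_5$, which is the Land\'e
interval rule \cite{LL} for the $k=3/2$ entries. A real symmetric matrix with
first entry $e$ has eigenvalues $M_1,M_2$ exactly when its trace is $M_1+M_2$
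and its squared off-diagonal entry is $(e-M_1)(M_2-e)$. Applied to $A$ and $B$,
this gives
\begin{align}
\tfrac29\kappa^2&=(e-M_1)(M_2-e),\notag\\
\tfrac59\kappa^2&=(B_{11}-M_3)(M_4-B_{11})=\tfrac{25}{64}(e-u_-)(u_+-e).
\end{align}
The trace conditions only fix $\epsilon_-$ and $\lambda_-$. This proves
(\ref{quad}) and (\ref{sol}) in both directions.

To count the roots, put $f(e)=(e-M_1)(M_2-e)$ and
$\tilde f(e)=(e-u_-)(u_+-e)$. An admissible root must lie in $I\cap U$, so
disjoint intervals give none. If $U$ lies strictly inside $I$, then
$f>\tilde f\geq0$ on $U$, and again there is no root. In case (b), the
quadratic $32f-5\tilde f$ has opposite signs at the ends of $I\cap U$. It has
exactly one root there, with $\kappa\neq0$.

In case (c), let $x=(e-M_1)/(M_2-e)>0$, $\mu_i=M_i-u_-$ and $\nu_i=u_+-M_i$.
Then
\[
(M_2-M_1)^2\,\frac{\tilde f}{f}
=\frac{\mu_1\nu_1}x+\mu_1\nu_2+\mu_2\nu_1+\mu_2\nu_2\,x .
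\]
This strictly convex function diverges at $x=0$ and $x=\infty$, and its minimum
is $(\sqrt{\mu_1\nu_2}+\sqrt{\mu_2\nu_1})^2$. Requiring $\tilde f/f=32/5$ gives
(\ref{nest}) and the stated count.

For the bound on the mixing we use
\begin{equation}
\frac{R^2-s^2}{(t-s)^2}\leq\frac{R^2}{t^2-R^2}\qquad(t>R\geq0,\ s\neq t),
\label{elem}
\end{equation}
which follows from $R^2(t-s)^2-(R^2-s^2)(t^2-R^2)=(R^2-st)^2$. When $M_1<u_-$,
state 1 is $(-\sin\chi,\cos\chi)$ with $\tan\chi=A_{12}/(e-M_1)$. Let $u_0$ be
the midpoint of $U$, and take $R=(u_+-u_-)/2$, $s=u_0-e$ and $t=u_0-M_1$ in
(\ref{elem}). This gives
\[
\tan^2\chi=\frac{5\tilde f(e)}{32(e-M_1)^2}
\leq\frac{5(u_+-u_-)^2}{128(u_--M_1)(u_+-M_1)} .
\]
For $\Omega_c$ the bound is $0.0184$, so $|\chi|\leq7.73^\circ$. By (\ref{P0}),
$w=\sin^2(35.26^\circ+\chi)$, which lies between 0.21 and 0.47.

\section*{Appendix D}
\setcounter{equation}{0}
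\renewcommand{\theequation}{D\arabic{equation}}

We prove (\ref{Zb}). Let $E_0$ and $E_1$ be the diagonal entries of $A$ in the
$j$ basis (\ref{P0}), and let $h$ be the off-diagonal entry. Direct
substitution gives
\[
T\equiv A_{11}+\sqrt2A_{12}=E_1+\sqrt2\,h .
\]
The $J=3/2$ and $5/2$ blocks are unaffected by $\Sigma$. Equation (\ref{lin})
and $d_B\leq D_{3/2}$ therefore imply $T\geq M_1+\tau$.

The poles satisfy $(z_i-E_1)F_i=h^2$, where $F_i=z_i-E_0-\Sigma(z_i)$. Hence
$(z_1-E_1)(z_2-E_1)(F_1-F_2)=h^2(z_2-z_1)$. Since $F_1-F_2=(z_1-z_2)/Z$, we
obtain
\begin{equation}
Zh^2=(E_1-z_1)(z_2-E_1).\label{Zh}
\end{equation}
Put $m=(M_1+M_2)/2$, $R=D_{1/2}/2$, $s=E_1-m$ and $t=T-m$, so that
$t\geq\tau-y/2$ and $h^2=(t-s)^2/2$. The denominator in (\ref{Zb}) equals
$(2\tau-y)^2-4R^2$. If it is positive and $\tau>0$, then $t>R$.

The real part of (\ref{Zh}) is $h^2\operatorname{Re}Z=R^2-s^2$. Here $h\neq0$,
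since $h=0$ would require both $s=t$ and $s^2=R^2$. By (\ref{elem}),
\[
\operatorname{Re}Z=\frac{2(R^2-s^2)}{(t-s)^2}\leq\frac{2R^2}{t^2-R^2}
\leq\frac{2D_{1/2}^2}{(2\tau-y)^2-D_{1/2}^2},
\]
which is (\ref{Zb}). The bound increases with $\Gamma_2$ and is convex in $y$.
For $-39.05\leq y\leq0$ MeV and $\Gamma_2\leq20$ MeV it is therefore at most
the larger of its two endpoint values, 0.54 and 0.07.

\end{document}
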